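\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hil}{\mathcal H}
\newcommand{\Dee}{\mathcal D}
\newcommand{\Kay}{\mathcal K}
\newcommand{\Eff}{\mathcal F}
\newcommand{\Ell}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\varSigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title[Expansion in generalized eigenfunctions]{Expansion in generalized eigenfunctions for arbitrary test spaces and arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Teplyaev decomposed a selfadjoint operator over a direct integral of Hilbert spaces of generalized eigenfunctions. They assume that the test space has a countable algebraic basis and, on graphs, that the operator is locally finite. We remove both assumptions. Any dense subspace, even the whole Hilbert space, can serve as test space. This remains true for two commuting operators and fails for three. On a discrete measure space $(V,m)$ the eigenvalue equation holds for every selfadjoint operator with a kernel, with sums taken along a suitable exhaustion. The sums converge absolutely for all graph Laplacians over $(V,m)$ if and only if the small values of $\sqrt m$ are summable. We also describe the spaces of eigenfunctions and their norms by a variational formula.
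\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

In the presence of continuous spectrum, generalized eigenfunctions take over the part that eigenvectors play in linear algebra. The classical theory finds them in the dual of a nuclear space or of a Hilbert--Schmidt rigging (see \cite{GS,Ber,Sim,PSW}). Motivated by a problem of Strichartz and Teplyaev \cite{ST}, Lenz and Teplyaev \cite{LT} showed how to organize them into Hilbert spaces.

The setting can be put as follows. Let $L$ be selfadjoint on a separable Hilbert space $\hil\ne\{0\}$, with spectrum $\Sp$. Let $\mu$ be a \emph{spectral measure}, i.e.\ $\mu(B)=0$ if and only if $1_B(L)=0$. Let $\Dee$ be a dense subspace of $\hil$ and $\Dee^*$ the space of all linear functionals on $\Dee$, continuous or not. An \emph{expansion of $L$ on $\Dee$} consists of a measurable family of Hilbert spaces $\hil_\lambda\subset\Dee^*$, $\lambda\in\Sp$, a unitary map $W:\hil\to\int_\Sp^\oplus\hil_\lambda\,d\mu(\lambda)$ and linear maps $W_\lambda:\Dee\to\hil_\lambda$ such that
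\begin{itemize}
\item[(E1)] $W\Phi(L)W^{-1}$ is multiplication by $\Phi$, for every bounded Borel function $\Phi$;
\item[(E2)] for each $v\in\Dee$ we have $W_\lambda v=Wv(\lambda)$ for almost every $\lambda$;
\item[(E3)] $(\varphi,v)=\langle\varphi,W_\lambda v\rangle_\lambda$ for all $\lambda\in\Sp$, $\varphi\in\hil_\lambda$ and $v\in\Dee$.
\end{itemize}
These properties give the Plancherel formula $\|f\|^2=\int\|Wf(\lambda)\|_\lambda^2\,d\mu(\lambda)$ and the weak decomposition
\begin{equation}\label{D}
\langle\Phi(L)f,v\rangle=\int_\Sp(\Phi(\lambda)Wf(\lambda),v)\,d\mu(\lambda),\qquad f\in\hil,\ v\in\Dee .
\end{equation}

One wants $\hil_\lambda$ to consist of eigenfunctions. By \cite[Theorem 2]{LT} this can be achieved, in a weak sense, if $\Dee$ has a countable algebraic basis. By \cite[Theorem 1]{LT} one obtains solutions of the difference equation if $L$ is a locally finite operator on a discrete space. In infinite dimensions the first assumption rules out the domain of $L$ and every Banach or Fr\'echet space of test vectors. The second rules out long range operators and vertices with infinitely many neighbours. Moreover, neither theorem offers a test for a given eigenfunction to lie in $\hil_\lambda$, while problem (c) in the introduction of \cite{ST} asks for an explicit description of this space.

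The purpose of this paper is to remove the two assumptions, to find the exact limits of doing so, and to describe the fibers.
\begin{itemize}
\item An expansion in eigenfunctions exists on \emph{every} dense subspace, including $\Dee=\hil$ (Theorem~\ref{abstract}). For commuting tuples we characterize when this is so (Theorem~\ref{tuples}).
\item On a discrete measure space $(V,m)$ the eigenvalue equation holds for \emph{every} selfadjoint operator with a kernel, if the sums are taken along a suitable exhaustion (Theorem~\ref{concrete}).
\item The sums converge absolutely for all graph Laplacians over $(V,m)$ if and only if $\sum_{m(x)<\eta}\sqrt{m(x)}<\infty$ for some $\eta>0$ (Theorem~\ref{graphs}).
\item On discrete spaces the fibers are given by a variational formula. On the absolutely continuous spectrum the squared norm is obtained by relaxing $2\pi\|f\|\,\|(L-\lambda)f\|$ under pointwise convergence (Theorems~\ref{concrete} and~\ref{ac}).
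\end{itemize}

Our starting point is to evaluate a vector at $\lambda$ by averaging its spectral representative against a Poisson type kernel. Obtaining eigenfunctions by differentiation of spectral measures is classical \cite{GS,Ber}; for the Poisson kernel see Derzko \cite{Der} and Colbrook, Horning and Xie \cite{CHX}. The additional observation is that, off one fixed null set of $\lambda$, the averages tend to zero on the \emph{entire} range of $L-\lambda$. Hence there is no need to control an exceptional set for each test vector. A precursor is the theorem that $\bigcap_{\lambda\in\CC}\operatorname{Ran}(N-\lambda)=\{0\}$ for bounded normal $N$ (see Putnam \cite{Put} and Pt\'ak and Vrbov\'a \cite{PV}). It says that the eigenfunctions in the algebraic dual of $\hil$ separate points, but provides no expansion. Our obstruction for three operators is the mechanism used by Meisters and Schmidt \cite{MS} for translation invariant linear forms.

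Section~\ref{sec-discrete} states the results on discrete spaces. Section~\ref{sec-abstract} contains the abstract theorems and their proofs, and Section~\ref{sec-growth} relates them to riggings and growth bounds. The results on discrete spaces are proved in Sections~\ref{sec-back} and~\ref{sec-graphs}. The appendix supplies a lemma on differentiation of measures.

Inner products and the pairing $(\varphi,v)=\varphi(v)$ are antilinear in the first argument, so $\Dee^*$ carries the conjugate scalar multiplication. ``Almost every'' refers to $\mu$ unless stated otherwise. We take $\mu$ to be a probability measure. This loses nothing: to pass to an equivalent measure $w\mu$, divide $W$ and $W_\lambda$ by $w$ and multiply $\langle\cdot,\cdot\rangle_\lambda$ by $w(\lambda)$. We write
\[
Z(\lambda,\eps)=\int\frac{d\mu(t)}{|t-\lambda|^2+\eps^2},\qquad
dp_{\lambda,\eps}(t)=\frac1{Z(\lambda,\eps)}\,\frac{d\mu(t)}{|t-\lambda|^2+\eps^2}\qquad(\eps>0).
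\]

\section{Operators with a kernel on discrete measure spaces}\label{sec-discrete}

In this section we state our results for discrete spaces, first for general operators and then for Laplacians on graphs.

Let $V$ be countable and $m:V\to(0,\infty)$. We write $C(V)$ for the complex functions on $V$ and $C_c(V)$ for the finitely supported ones. The pairing $(\varphi,v)=\sum_x\overline{\varphi(x)}v(x)m(x)$ identifies $C(V)$ with $C_c(V)^*$. An \emph{exhaustion} is an increasing sequence of finite sets with union $V$. As in \cite{LT}, an operator $L$ on $\ell^2(V,m)$ has the \emph{kernel} $a$ if
\[
Lf(x)=\sum_{y\in V}a(x,y)f(y)m(y),\qquad f\in D(L),\ x\in V,
\]
with absolutely convergent sums. Put $\delta_x=1_{\{x\}}/m(x)$, so that $\langle\delta_x,f\rangle=f(x)$. Every selfadjoint $L$ with $C_c(V)\subset D(L)$ has a kernel, namely $a(x,y)=\overline{(L\delta_x)(y)}$. We set $\|\varphi\|_\lambda=\infty$ for $\varphi\notin\hil_\lambda$.

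\begin{theorem}\label{concrete}
Let $L$ be a selfadjoint operator on $\ell^2(V,m)$ with kernel $a$. Then $L$ has an expansion on $C_c(V)$, which is unique up to null sets and has the following properties.
\begin{itemize}
\item[(a)] Every exhaustion has a subsequence $(K_n)$ such that, for almost every $\lambda$,
\[
\lim_{n\to\infty}\sum_{y\in K_n}a(x,y)\varphi(y)m(y)=\lambda\varphi(x)\qquad\text{for all }\varphi\in\hil_\lambda,\ x\in V.
\]
\item[(b)] For almost every $\lambda$ and all $\varphi\in C(V)$,
\[
\|\varphi\|_\lambda^2=\inf\ \liminf_{n\to\infty}\,Z(\lambda,\eps_n)\,\|(L-\lambda-i\eps_n)f_n\|^2 ,
\]
where the infimum runs over all positive $\eps_n\to0$ and all $f_n\in D(L)$ with $f_n\to\varphi$ pointwise.
\item[(c)] If $\sum_x|\omega(x)|^2<\infty$, then for almost every $\lambda$ all $\varphi\in\hil_\lambda$ satisfy $\omega\varphi\in\ell^2(V,m)$.
\end{itemize}
\end{theorem}

On the absolutely continuous spectrum the measure $\mu$ can be eliminated from (b). For $\lambda\in\R$ and $\varphi\in C(V)$ define
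\[
N_\lambda(\varphi)=\inf\ \liminf_{n\to\infty}\,2\pi\,\|f_n\|\,\|(L-\lambda)f_n\| ,
\]
where now $f_n\in D(L)$, $f_n\to\varphi$ pointwise and $\|(L-\lambda)f_n\|\to0$, and $\inf\emptyset=\infty$.

\begin{theorem}\label{ac}
In the situation of Theorem~\ref{concrete} let $\rho$ be the density of the absolutely continuous part of $\mu$. For Lebesgue almost every $\lambda\in\R$ and all $\varphi\in C(V)\setminus\{0\}$,
\[
N_\lambda(\varphi)=\begin{cases}\|\varphi\|_\lambda^2/\rho(\lambda)&\text{if }\rho(\lambda)>0,\\ \infty&\text{if }\rho(\lambda)=0.\end{cases}
\]
Thus, for Lebesgue almost every $\lambda$, the set $\{N_\lambda<\infty\}$ is a Hilbert space with squared norm $N_\lambda$, whose dimension is the multiplicity of the absolutely continuous part of $L$ at $\lambda$.
\end{theorem}

\noindent\textbf{Remarks.} (a) For locally finite $a$ the sums in (a) are finite, and we recover \cite[Theorem 1]{LT}. For general $L$, the existence and uniqueness of the spaces and the bound (c) also follow from \cite{LT}. However, the eigenvalue equation is tested there only against those $v\in C_c(V)$ for which $Lv\in C_c(V)$, and $v=0$ may be the only one. The new assertions are (a) and (b).

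(b) Part (b) and Theorem~\ref{ac} give a general answer, in variational form, to problem (c) of \cite{ST} on discrete spaces. If $C_c(V)$ is a core, the $f_n$ can be taken finitely supported, so that $N_\lambda$ is defined by finite sums of matrix entries. In special cases there are closed descriptions: by a mean value on the $3$-regular tree \cite{ST}, and by subordinate solutions for the singular part of Jacobi operators on $\Z$ \cite{Lev}.

(c) Let $m\equiv1$ and let $L$ be a real potential plus the adjacency operator of a connected graph with degrees at most $D$. Let $|x|$ be the distance to a root, $\varphi$ a solution to the eigenvalue $\lambda$, and $S_r=\sum_{|x|\le r}|\varphi(x)|^2$ for $r\in\N$. The function $f=(1-|\cdot|/r)_+\varphi$ satisfies $\|f\|^2\le S_r$ and $\|(L-\lambda)f\|^2\le D^2r^{-2}S_r$. Hence
\[
N_\lambda(\varphi)\le2\pi D\liminf_{r\to\infty}S_r/r .
\]
So Theorem~\ref{ac} contains the sufficient condition for absolutely continuous spectrum of Kiselev and Last \cite[Theorem 3.2 with $\alpha=1$]{KiL}, and extends it to a condition which is also necessary and detects multiplicity. Their idea of bounding the resolvent from below by means of a solution reappears in our proof.

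\medskip

It is natural to ask for absolute convergence in (a), at least for graph Laplacians. We use the framework of \cite{KL}. A \emph{graph over $(V,m)$} consists of $c:V\to[0,\infty)$ and a symmetric $b:V\times V\to[0,\infty)$ with zero diagonal such that $\deg(x):=c(x)+\sum_yb(x,y)<\infty$. The formal Laplacian
\[
\Ell f(x)=\frac1{m(x)}\Big(\deg(x)f(x)-\sum_yb(x,y)f(y)\Big)
\]
is defined on $\Eff=\{f:\sum_yb(x,y)|f(y)|<\infty\text{ for all }x\}$. By a \emph{Laplacian} of the graph we mean the selfadjoint operator $L$ of any Dirichlet form $Q$ on $\ell^2(V,m)$ with $C_c(V)\subset D(Q)$ and
\[
Q(f)=\frac12\sum_{x,y}b(x,y)|f(x)-f(y)|^2+\sum_xc(x)|f(x)|^2,\qquad f\in D(Q).
\]
This includes the Dirichlet and the Neumann Laplacian. The Cauchy--Schwarz inequality gives $D(Q)\subset\Eff$, and $Q(\delta_x,f)=\Ell f(x)$. So $L$ is a restriction of $\Ell$ and Theorem~\ref{concrete} applies.

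\begin{theorem}\label{graphs}
For a discrete measure space $(V,m)$ the following are equivalent.
\begin{itemize}
\item[(i)] There is $\eta>0$ with $\displaystyle\sum_{x:\,m(x)<\eta}\sqrt{m(x)}<\infty$.
\item[(ii)] For every Laplacian of every graph over $(V,m)$, almost every $\hil_\lambda$ consists of functions $\varphi\in\Eff$ with $\Ell\varphi=\lambda\varphi$.
\item[(iii)] The conclusion of \textup{(ii)} holds for all connected graphs over $(V,m)$ with $c=0$ and bounded Laplacian.
\end{itemize}
\end{theorem}

Condition (i) holds whenever $\inf m>0$. For $m(n)=n^{-s}$ on $\N=\{1,2,\dots\}$ with $s>0$ it holds exactly when $s>2$. At the borderline the failure can be complete.

\begin{prop}\label{example}
Let $V=\N$, $m(n)=\frac1{n(n+1)}$, $c=0$ and
\[
b(x,y)=m(x)m(y)+\frac{1_{\{|x-y|=1\}}}{\max\{x,y\}^2},\qquad x\neq y.
\]
The Laplacian is bounded, its spectrum is $\{0\}\cup[1,5]$, and it is purely absolutely continuous on $[1,5]$. Yet every $\varphi\in\Eff$ with $\Ell\varphi=\lambda\varphi$ for some $\lambda\in\CC$ is constant.
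\end{prop}

For earlier results on the existence of generalized eigenfunctions on graphs for spectrally almost every $\lambda$, see also \cite[Section 14.2]{FLW}.

\section{An expansion result for arbitrary test spaces}\label{sec-abstract}

In this section we prove the abstract expansion theorem and determine to which commuting tuples it extends. Following \cite{LT}, we call $\varphi\in\Dee^*$ a \emph{$\Dee$-eigenfunction} of $L$ to $\lambda$ if $(\varphi,Lu)=\lambda(\varphi,u)$ whenever $u\in\Dee\cap D(L)$ and $Lu\in\Dee$. For $\Dee=\hil$ this is required for all $u\in D(L)$.

\begin{theorem}\label{abstract}
Let $L$ be selfadjoint on a separable Hilbert space $\hil$ and let $\Dee$ be any dense subspace. Then $L$ has an expansion on $\Dee$ in which every $\hil_\lambda$ consists of $\Dee$-eigenfunctions to $\lambda$.

If $\Dee_0\subset\Dee$ is dense and has a countable algebraic basis, then for any expansion on $\Dee$ the restriction map $\hil_\lambda\to\Dee_0^*$ is injective for almost every $\lambda$. Up to a null set of $\lambda$, its image and the norm induced on it do not depend on the expansion. The same holds for the image of $Wf(\lambda)$, for each $f\in\hil$.
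\end{theorem}

Now let $L=(L_1,\dots,L_d)$ be a tuple of selfadjoint operators with commuting spectral projections. Spectral measures and expansions are defined as before, with $\Sp\subset\R^d$ the joint spectrum. A \emph{joint} $\Dee$-eigenfunction to $\lambda\in\R^d$ is a $\Dee$-eigenfunction of each $L_j$ to $\lambda_j$.

\begin{theorem}\label{tuples}
For such a tuple the following are equivalent.
\begin{itemize}
\item[(i)] $\int|t-\lambda|^{-2}\,d\mu(t)=\infty$ for almost every $\lambda$.
\item[(ii)] On every dense $\Dee$ there is an expansion in which each $\hil_\lambda$ consists of joint $\Dee$-eigenfunctions to $\lambda$.
\item[(iii)] There is such an expansion on $\Dee=\hil$.
\end{itemize}
These conditions always hold if $d\le2$, and so for the real and imaginary part of a normal operator. They fail if $d\ge3$ and $\mu$ has a nonzero absolutely continuous part.
\end{theorem}

For instance, the conditions fail for the three momentum operators on $L^2(\R^3)$. The rest of the section contains the \emph{proof of Theorems~\ref{abstract} and~\ref{tuples}}.

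We begin with uniqueness, where we argue essentially as in \cite{LT}. Recall that if a sequence is total in a direct integral, then its values are total in almost every fiber. Hence $W_\lambda\Dee_0$ is dense in $\hil_\lambda$ for almost every $\lambda$. For such $\lambda$, restriction is injective by (E3). By the Riesz theorem, $\psi\in\Dee_0^*$ is the restriction of some $\varphi\in\hil_\lambda$ if and only if there is $C<\infty$ with
\begin{equation}\label{riesz}
|(\psi,v)|^2\le C\,\|W_\lambda v\|_\lambda^2\qquad\text{for all }v\in\Dee_0,
\end{equation}
and the least such $C$ is $\|\varphi\|_\lambda^2$. By (E1) and (E2), $\langle W_\lambda v,W_\lambda v'\rangle_\lambda$ is a $\mu$-density of the measure $B\mapsto\langle v,1_B(L)v'\rangle$. Letting $v,v'$ run through a basis of $\Dee_0$, we see that condition \eqref{riesz} is the same for any two expansions, off one null set. Finally, \eqref{D} determines $Wf(\lambda)$ on $\Dee_0$ for almost every $\lambda$.

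Next we prove (i)$\Rightarrow$(ii). By Lemma~\ref{diff}(a), condition (i) holds for $d\le2$, so this also gives the existence part of Theorem~\ref{abstract}. The spectral theorem provides a unitary map
\[
U:\hil\longrightarrow\int_\Sp^\oplus\Kay_t\,d\mu(t)\subset L^2(\mu;\ell^2(\N))
\]
which turns $L_j$ into multiplication by $t_j$. Here $\Kay_t$ is the closed span of the first $n(t)$ standard basis vectors $e_1,e_2,\dots$, and $n:\Sp\to\N\cup\{\infty\}$ is measurable. By (i), the set $\Sp_\infty$ of all $\lambda$ with $Z(\lambda,\eps)\to\infty$ as $\eps\to0$ has full measure. For $\lambda\in\Sp_\infty$ let $\Dee_\lambda$ be the subspace of those $u\in\hil$ for which
\[
T_\lambda u:=\lim_{\eps\to0}\int Uu(t)\,dp_{\lambda,\eps}(t)
\]
exists in $\ell^2(\N)$ and lies in $\Kay_\lambda$. Extend $T_\lambda$ in any way to a linear map $\hil\to\Kay_\lambda$.

\medskip

\emph{Claim 1.} Let $u\in\hil$. Then $u\in\Dee_\lambda$ and $T_\lambda u=Uu(\lambda)$ for almost every $\lambda$.

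Proof of the claim. Since $Uu$ is integrable, this follows from Lemma~\ref{diff}(b).

\medskip

\emph{Claim 2.} For \emph{every} $\lambda\in\Sp_\infty$ and \emph{every} $u\in D(L_j)$ we have $T_\lambda L_ju=\lambda_jT_\lambda u$.

Proof of the claim. As $p_{\lambda,\eps}$ is a probability measure,
\[
\Big\|\int(t_j-\lambda_j)Uu(t)\,dp_{\lambda,\eps}(t)\Big\|^2\le\int|t-\lambda|^2\|Uu(t)\|^2\,dp_{\lambda,\eps}(t)\le\frac{\|u\|^2}{Z(\lambda,\eps)}\longrightarrow0 .
\]
Thus $(L_j-\lambda_j)u$ lies in $\Dee_\lambda$ and is annihilated by $T_\lambda$. The claim follows by linearity.

\medskip

Choose a sequence $(v_k)$ in $\Dee$ which is dense in $\hil$. By Claim 1 there is a Borel set $\Sp_0\subset\Sp_\infty$ of full measure on which all $v_k$ lie in $\Dee_\lambda$ and the $T_\lambda v_k$ are total in $\Kay_\lambda$. For $\lambda\in\Sp_0$ the linear map
\[
J_\lambda:\Kay_\lambda\longrightarrow\Dee^*,\qquad(J_\lambda\xi,v)=\langle\xi,T_\lambda v\rangle,
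\]
is therefore injective. Let $\hil_\lambda$ be its range, with the inner product and the measurable structure carried over from $\Kay_\lambda$, and put
\[
Wf(\lambda)=J_\lambda Uf(\lambda),\qquad W_\lambda v=J_\lambda T_\lambda v.
\]
Off $\Sp_0$ put $\hil_\lambda=\{0\}$. Then $W$ is unitary, (E1) and (E3) hold by construction, and (E2) is Claim 1. By Claim 2, $\hil_\lambda$ consists of joint $\Dee$-eigenfunctions. This proves (ii), which clearly implies (iii).

To prove (iii)$\Rightarrow$(i), let $B$ be the Borel set of $\lambda\in\Sp$ at which the integral in (i) is finite. Define $g\in\hil$ by $Ug\equiv e_1$. For $\lambda\in B$ the formula $Uu_j(t)=(t_j-\lambda_j)|t-\lambda|^{-2}e_1$ defines vectors $u_j\in D(L_j)$ with
\[
g=\sum_{j=1}^d(L_j-\lambda_j)u_j .
\]
So every joint $\hil$-eigenfunction to $\lambda\in B$ vanishes on $g$, and \eqref{D} gives
\[
\mu(B)=\langle1_B(L)g,g\rangle=\int_B(Wg(\lambda),g)\,d\mu(\lambda)=0.
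\]

Finally, for $d\ge3$ the function $|t|^{-2}$ is integrable near $0$ and bounded elsewhere. By Fubini's theorem the integral in (i) is then finite for Lebesgue almost every $\lambda$. So (i) fails if $\mu$ has a nonzero absolutely continuous part. Both theorems are proved. \qed

\medskip

\noindent\textbf{Remarks.} Let $d=1$ and $\Dee=\hil$, and let $\lambda\in\Sp_0$ not be an eigenvalue.

(a) The range of $L-\lambda$ is dense, so every nonzero $\hil$-eigenfunction to $\lambda$ is discontinuous. Accordingly, the extension of $T_\lambda$ beyond $\Dee_\lambda$ uses the axiom of choice.

(b) The uniqueness statement does not extend to $\Dee_0=\hil$ when $L$ has continuous spectrum. Indeed, $\Dee_\lambda\ne\hil$, as otherwise $T_\lambda$ would be bounded by the Banach--Steinhaus theorem, contrary to (a). Take a linear functional $l\neq0$ vanishing on $\Dee_\lambda$ and a unit vector $\xi\in\Kay_\lambda$. Since $l$ vanishes on all $v_k$, it does not belong to $\hil_\lambda$. The extension $T_\lambda+l(\cdot)\xi$ leads to a fiber containing $J_\lambda\xi+l$, which therefore differs from $\hil_\lambda$.

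\section{Continuity on riggings and growth of the eigenfunctions}\label{sec-growth}

In this section we fix a selfadjoint operator $L$ and one expansion on $\Dee=\hil$, constructed as above. We show that this single expansion is automatically continuous on each Hilbert--Schmidt rigging in the sense of \cite{Ber,PSW}.

\begin{prop}\label{rigging}
Let $\mathcal X$ be a separable Hilbert space and $S:\mathcal X\to\hil$ a bounded operator such that $1_B(L)S$ is Hilbert--Schmidt for every bounded interval $B$. Then $W_\lambda S$ is Hilbert--Schmidt for almost every $\lambda$. For these $\lambda$, the functional $(\varphi,S\,\cdot\,)$ is continuous for all $\varphi\in\hil_\lambda$.
\end{prop}

\begin{proof}
Fix a bounded open interval $B$ and an orthonormal basis $(x_n)$ of $\mathcal X$. We have
\[
\int_B\sum_n\|USx_n(t)\|^2\,d\mu(t)=\|1_B(L)S\|_{HS}^2<\infty .
\]
Thus $F(t)x_n=1_B(t)USx_n(t)$ defines, for almost every $t$, a Hilbert--Schmidt operator $F(t):\mathcal X\to\Kay_t$, and $F$ is square integrable in the Hilbert--Schmidt norm. For each $x\in\mathcal X$ we have $F(\cdot)x=1_BUSx$ in $L^2(\mu;\ell^2(\N))$. So, for $\lambda\in B$,
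\[
\Big\|\int USx\,dp_{\lambda,\eps}-F(\lambda)x\Big\|\le\|x\|\int\|F(t)-F(\lambda)\|_{HS}\,dp_{\lambda,\eps}(t)+\frac{\|Sx\|}{Z(\lambda,\eps)\operatorname{dist}(\lambda,\R\setminus B)^2}.
\]
By Lemma~\ref{diff}(b) the right side tends to zero for all $\lambda\in B$ outside a null set which does not depend on $x$. Hence $T_\lambda S=F(\lambda)$ for almost every $\lambda\in B$. Now exhaust $\R$ by intervals and use (E3).
\end{proof}

In \cite[Theorems 3 and 4]{LT} the following bounds are obtained for a basis of each fiber. They hold for the whole fiber.

\begin{coro}
Let $\hil=L^2(X,m)$. Let $\gamma:\R\to\R$ be bounded, continuous and without zeros on $\Sp$, and assume that $\gamma(L)$ maps into $L^\infty$. Let $w:X\to[1,\infty)$ satisfy $w^{-1}\in L^2$. Then, for almost every $\lambda$, every $\varphi\in\hil_\lambda$ is represented on $w^{-1}L^2$ by a function $\tilde\varphi$ with $w^{-1}\tilde\varphi\in L^2$.

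If $X$ is a metric measure space with metric $\varrho$ and $e^{-\alpha\varrho(x_0,\cdot)}\in L^2$ for all $\alpha>0$, then, for almost every $\lambda$, every $\varphi\in\hil_\lambda$ is represented on the $L^2$ functions of bounded support by a function $\tilde\varphi$ with $e^{-\alpha\varrho(x_0,\cdot)}\tilde\varphi\in L^2$ for all $\alpha>0$.
\end{coro}

\begin{proof}
The operator $w^{-1}\gamma(L)$ factors through $L^\infty$ and is therefore Hilbert--Schmidt (see \cite{BdMS} or the proof of \cite[Theorem 3]{LT}). So is its adjoint. As $1_B/\gamma$ is bounded on $\Sp$, the proposition applies to multiplication by $w^{-1}$, and the Riesz theorem gives $\tilde\varphi$. For the second part take $w=e^{\varrho(x_0,\cdot)/n}$, $n\in\N$. The resulting functions agree, since they act in the same way on functions of bounded support.
\end{proof}

\section{Returning to discrete spaces -- Proofs of Theorems \ref{concrete} and \ref{ac}}\label{sec-back}

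In this section we consider the expansion on $C_c(V)$, which exists and is unique by Theorem~\ref{abstract}. Property (E3) and formula \eqref{D} now read
\begin{equation}\label{point}
\varphi(x)=\langle W_\lambda\delta_x,\varphi\rangle_\lambda\quad(\varphi\in\hil_\lambda),\qquad
(\Phi(L)f)(x)=\int\Phi(\lambda)\,Wf(\lambda)(x)\,d\mu(\lambda).
\end{equation}
We first show that the tails of the sums defining $L$ are uniformly small. Let $R=(L+i)^{-1}$, and for $x\in V$ and finite $K\subset V$ put
\[
r_{x,K}=(LR)^*\delta_x-\sum_{y\in K}\overline{a(x,y)}\,m(y)\,R^*\delta_y .
\]

\begin{lemma}\label{tails}
For each $x\in V$ we have $\|r_{x,K}\|\to0$ along every exhaustion.
\end{lemma}

\begin{proof}
Since $a$ is a kernel of $L$, the formula $(\Theta u)(y)=a(x,y)(Ru)(y)m(y)$ defines a linear map $\Theta:\ell^2(V,m)\to\ell^1(V)$. It is bounded by the closed graph theorem. It is compact, because its domain is reflexive and weakly convergent sequences in $\ell^1$ converge in norm. Compact subsets of $\ell^1$ have uniformly small tails. As $\langle r_{x,K},u\rangle=\sum_{y\notin K}(\Theta u)(y)$, the lemma follows.
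\end{proof}

\begin{proof}[Proof of Theorem~\ref{concrete}]
(a) Enumerate $V$ and choose the subsequence so that $\|r_{x,K_n}\|\le2^{-n}$ for the first $n$ points $x$. Then $\int\sum_n\|Wr_{x,K_n}(\lambda)\|_\lambda^2\,d\mu<\infty$ for each $x$. Hence, for almost every $\lambda$, we have $Wr_{x,K_n}(\lambda)\to0$ for all $x$. By (E1) and (E2), off a further null set,
\[
Wr_{x,K_n}(\lambda)=\frac1{\lambda-i}\Big(\lambda W_\lambda\delta_x-\sum_{y\in K_n}\overline{a(x,y)}\,m(y)\,W_\lambda\delta_y\Big)
\]
for all $x$ and $n$. Take the inner product with $\varphi\in\hil_\lambda$ and use \eqref{point}.

(b) Put $P_\eps=Z(\lambda,\eps)^{-1}((L-\lambda)^2+\eps^2)^{-1}$. We apply Lemma~\ref{diff} to the countably many integrable functions $t\mapsto\langle W_t\delta_x,W_t\delta_y\rangle_t$. It shows that, for almost every $\lambda$,
\begin{equation}\label{poisson}
\langle v,P_\eps v'\rangle=\int\langle W_tv,W_tv'\rangle_t\,dp_{\lambda,\eps}(t)\longrightarrow\langle W_\lambda v,W_\lambda v'\rangle_\lambda\qquad(\eps\to0)
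\end{equation}
for all $v,v'\in C_c(V)$. Fix such a $\lambda$. By (E3), $W_\lambda C_c(V)$ is dense in $\hil_\lambda$.

For $f\in D(L)$ and $v\in C_c(V)$ we have
\begin{equation}\label{cs}
|\langle f,v\rangle|^2\le\|(L-\lambda-i\eps)f\|^2\,\|(L-\lambda+i\eps)^{-1}v\|^2
=Z(\lambda,\eps)\|(L-\lambda-i\eps)f\|^2\,\langle v,P_\eps v\rangle .
\end{equation}
Suppose that $(\eps_n)$ and $(f_n)$ compete in the infimum and give the value $C<\infty$. By \eqref{poisson} and \eqref{cs}, $|(\varphi,v)|^2\le C\|W_\lambda v\|_\lambda^2$ for all $v\in C_c(V)$. Criterion \eqref{riesz} gives $\varphi\in\hil_\lambda$ and $\|\varphi\|_\lambda^2\le C$.

Conversely, let $v\in C_c(V)$. By \eqref{point} and \eqref{poisson}, $P_\eps v\to W_\lambda v$ pointwise, and
\[
Z(\lambda,\eps)\|(L-\lambda-i\eps)P_\eps v\|^2=\langle v,P_\eps v\rangle\longrightarrow\|W_\lambda v\|_\lambda^2 .
\]
Given $\varphi\in\hil_\lambda$, choose $v_n\in C_c(V)$ with $W_\lambda v_n\to\varphi$ in $\hil_\lambda$, and hence pointwise. Choose $\eps_n<1/n$ so small that, for $v=v_n$, the errors in the last limit and in the pointwise limits at the first $n$ points are below $1/n$. Then $f_n=P_{\eps_n}v_n$ tends to $\varphi$ pointwise and gives the value $\|\varphi\|_\lambda^2$.

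(c) As in \cite{LT}, we have $\int\sum_x|\omega(x)|^2m(x)\|W_\lambda\delta_x\|_\lambda^2\,d\mu=\sum_x|\omega(x)|^2$. So the integrand is finite almost everywhere, and $|\varphi(x)|\le\|W_\lambda\delta_x\|_\lambda\|\varphi\|_\lambda$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ac}]
By Fatou's theorem, the Poisson integral of a finite measure converges Lebesgue almost everywhere to the density of its absolutely continuous part. The spectral measures of the $\delta_x$ are absolutely continuous with respect to $\mu$, and $\mu$-null subsets of $\{\rho>0\}$ are Lebesgue null. Discarding a Lebesgue null set, we may therefore assume that $\lambda$ is not an eigenvalue and that one of the following holds as $\eps\to0$:
\begin{itemize}
\item $\frac\eps\pi Z(\lambda,\eps)\to\rho(\lambda)\in(0,\infty)$, and Theorem~\ref{concrete}(b) is valid at $\lambda$;
\item $\rho(\lambda)=0$, and $\frac\eps\pi\|(L-\lambda+i\eps)^{-1}\delta_x\|^2\to0$ for all $x\in V$.
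\end{itemize}
For nonzero $f\in D(L)$ we have
\begin{equation}\label{amgm}
2\pi\|f\|\,\|(L-\lambda)f\|\le\frac\pi\eps\big(\|(L-\lambda)f\|^2+\eps^2\|f\|^2\big)=\frac\pi\eps\|(L-\lambda-i\eps)f\|^2,
\end{equation}
with equality for $\eps=\|(L-\lambda)f\|/\|f\|>0$.

Let $\varphi\ne0$ and let $(f_n)$ compete in the definition of $N_\lambda(\varphi)$. Then $\liminf\|f_n\|>0$, so the numbers $\eps_n$ giving equality in \eqref{amgm} tend to zero. In the first case Theorem~\ref{concrete}(b) now yields $N_\lambda(\varphi)\ge\|\varphi\|_\lambda^2/\rho(\lambda)$. In the second case the inequality in \eqref{cs} gives $|f_n(x)|^2\le o(1)\,\|f_n\|\,\|(L-\lambda)f_n\|$ for each $x$, so $N_\lambda(\varphi)=\infty$.

It remains to bound $N_\lambda(\varphi)$ from above in the first case, for $\varphi\in\hil_\lambda$. Take the sequences constructed at the end of the proof of Theorem~\ref{concrete}(b). As $Z(\lambda,\eps_n)\to\infty$, they satisfy $\|(L-\lambda)f_n\|\to0$, and \eqref{amgm} gives $N_\lambda(\varphi)\le\|\varphi\|_\lambda^2/\rho(\lambda)$. The assertion on multiplicity follows from (E1).
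\end{proof}

\noindent\textbf{Remark.} The passage to a subsequence in Theorem~\ref{concrete}(a) cannot be avoided, even for bounded $L$. By the theorem of Kolmogorov and Zahorski \cite{Zah}, there are an enumeration $(\phi_n)$ of the real trigonometric basis of $L^2[0,1]$ and a real sequence $\alpha\in\ell^2$ such that $\sum\alpha_n\phi_n$ diverges Lebesgue almost everywhere. Let $V=\{o\}\cup(\N\times\{\pm\})$ and $m\equiv1$. On each copy of $\N$ let $a$ be the matrix of multiplication by $t$ in the basis $(\phi_n)$. Join $o$ to $(n,\pm)$ by the symmetric entries $\alpha_n$, and let all other entries vanish. The odd functions reduce $L$. Applying \eqref{point} to $f(n,\pm)=\pm\int_0^1\phi_n$, $f(o)=0$, we find that $\hil_\lambda$ contains the odd function $(n,\pm)\mapsto\pm\phi_n(\lambda)$ for Lebesgue almost every $\lambda\in[0,1]$. Choose $l_1<l_2<\dots$ such that $\sum_{k\le l_n}\alpha_k\phi_k$ converges Lebesgue almost everywhere. Let $K_n$ consist of $o$, the $(k,+)$ with $k\le n$ and the $(k,-)$ with $k\le l_n$. Then the sums at $x=o$ diverge on a set of positive spectral measure.

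\section{Laplacians on graphs -- Proofs of Theorem \ref{graphs} and Proposition \ref{example}}\label{sec-graphs}

In this section we study absolute convergence. Let $L$ be a Laplacian of a graph and $G=(L+1)^{-1}$. We start with a criterion for an individual graph.

\begin{lemma}\label{criterion}
If $\sum_yb(x,y)\|G\delta_y\|<\infty$ for all $x$, then almost every $\hil_\lambda$ consists of functions $\varphi\in\Eff$ with $\Ell\varphi=\lambda\varphi$.
\end{lemma}

\begin{proof}
Since $\mu$ is a probability measure,
\[
\int\sum_yb(x,y)\frac{\|W_\lambda\delta_y\|_\lambda}{1+\lambda}\,d\mu(\lambda)\le\sum_yb(x,y)\|G\delta_y\|<\infty .
\]
So, for almost every $\lambda$, $\sum_yb(x,y)\|W_\lambda\delta_y\|_\lambda$ is finite for all $x$, and \eqref{point} gives $\hil_\lambda\subset\Eff$. The equation follows from Theorem~\ref{concrete}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
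(i)$\Rightarrow$(ii). Put $G(x,z)=(G\delta_z)(x)$. As $Q$ is a Dirichlet form, this kernel is symmetric and nonnegative, and $\sum_zG(x,z)m(z)\le1$. By symmetry, $G(x,z)\le1/m(x)$. Splitting the sum at $m(z)=\eta$ gives
\begin{equation}\label{green}
\sum_zG(x,z)\sqrt{m(z)}\le\frac1{\sqrt\eta}+\frac1{m(x)}\sum_{m(z)<\eta}\sqrt{m(z)}<\infty .
\end{equation}
The relation $(\Ell+1)G\delta_z=\delta_z\ge0$ shows that $\sum_yb(x,y)G(y,z)\le(\deg(x)+m(x))G(x,z)$. Moreover $\|G\delta_y\|\le\sum_zG(y,z)\sqrt{m(z)}$. Therefore
\[
\sum_yb(x,y)\|G\delta_y\|\le(\deg(x)+m(x))\sum_zG(x,z)\sqrt{m(z)},
\]
which is finite by \eqref{green}. Lemma~\ref{criterion} gives (ii).

The implication (ii)$\Rightarrow$(iii) is clear. For (iii)$\Rightarrow$(i), suppose that (i) fails. Fix $o\in V$ and put $h=\sqrt m$. We shall place an infinite cube inside $V$ and use its characters as eigenfunctions. Let $\Gamma=\bigoplus_{i\ge0}\Z/2\Z$ with generators $e_0,e_1,\dots$, and let $\Gamma'$ be the subgroup generated by $e_1,e_2,\dots$.

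\medskip

\emph{Claim.} The group $\Gamma$ can be identified with a subset of $V\setminus\{o\}$ in such a way that
\[
m(\Gamma)<\infty,\qquad\sum_{g\in\Gamma'}h(g+\sigma e_0)=\infty\ \ (\sigma=0,1),\qquad
\gamma_i:=\sup_{x\in\Gamma}\frac{h(x+e_i)}{h(x)}<\infty\ \ (i\ge1).
\]

Proof of the claim. For $k\ge0$ let
\[
C_k=\{x\neq o:2^{-k-1}<h(x)\le2^{-k}\},\qquad n_k=\min\{|C_k|,2^k\}.
\]
Then $\sum_kn_k2^{-k}=\infty$. This is clear if $n_k=2^k$ infinitely often. Otherwise $n_k=|C_k|$ for all large $k$, and it follows from the failure of (i).

For $s\ge0$ let $I_s=\{k:2^s\le n_k<2^{s+1}\}$. If $I_s\ne\emptyset$, then $\sum_{k\in I_s}n_k2^{-k}\le4\cdot2^{s-\min I_s}$. Hence infinitely many $I_s$ are nonempty. Let $s_1<s_2<\dots$ be the positive integers $s$ with $I_s\ne\emptyset$, and let $k_j=\min I_{s_j}$. The $k_j$ are distinct, and
\[
2^{s_j}\le\min\{|C_{k_j}|,2^{k_j}\},\qquad\sum_j2^{s_j-k_j}=\infty .
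\]
Let $\Gamma_j$ be the subgroup generated by $e_0,\dots,e_{s_j-1}$, and let $\Gamma_0=\emptyset$. The shell $\Gamma_j\setminus\Gamma_{j-1}$ has between $2^{s_j-1}$ and $2^{s_j}$ elements. Identify it with a subset of $C_{k_j}$.

Then $m(\Gamma)\le\sum_j2^{s_j}4^{-k_j}\le\sum_j2^{-k_j}\le2$. Each shell is invariant under translation by $e_0$, so half of it lies in each coset of $\Gamma'$. The sum of $h$ over either coset is thus at least $\sum_j2^{s_j-2}2^{-k_j-1}=\infty$. Finally, translation by $e_i$ preserves all but finitely many shells, the shells are finite, and on each shell $h$ varies by a factor at most $2$. So $\gamma_i<\infty$, and the claim is proved.

\medskip

Choose $\tau_i>0$ with $\tau_{i+1}\le\tau_i/3$ and $\sum_{i\ge1}\tau_i\gamma_i\le1$. On $\ell^2(\Gamma)$, with counting measure, consider the bounded selfadjoint operator $Au(x)=\sum_{i\ge1}\tau_iu(x+e_i)$. We have $h\in\ell^2(\Gamma)$, and $q=(2-A)h$ satisfies $h\le q\le2h$. For $z\notin\Gamma\cup\{o\}$ choose summable numbers $\beta_z\in(0,m(z)]$. Define a graph with $c=0$ by the symmetric weights
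\[
b(x,x+e_i)=\tau_ih(x)h(x+e_i),\qquad b(o,x)=q(x)h(x),\qquad b(o,z)=\beta_z,
\]
where $x\in\Gamma$ and $i\ge1$, all other weights being zero. Then $\deg(x)=2m(x)$, $\deg(z)\le m(z)$ and $\deg(o)<\infty$. So $\deg/m$ is bounded, and hence so is the Laplacian $L$. The graph is connected.

Let $\iota:\ell^2(\Gamma)\to\ell^2(V,m)$ be the isometry which sends $u$ to $u/h$, extended by zero. The function $L\iota u$ equals $\iota(2-A)u$ away from $o$, and $(L\iota u)(o)=-\langle q,u\rangle/m(o)$. Thus
\begin{equation}\label{intertwine}
L\iota u=\iota(2-A)u\qquad\text{whenever }u\perp q .
\end{equation}
Let $\Omega\cong\{\pm1\}^{\N}$ be the character group of $\Gamma'$, with its Haar probability measure. The Fourier transform on the two cosets is a unitary map $u\mapsto\hat u$ from $\ell^2(\Gamma)$ onto $L^2(\Omega;\CC^2)$. It turns $2-A$ into multiplication by
\[
\Lambda(\chi)=2-\sum_{i\ge1}\tau_i\chi(e_i).
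\]
This function is continuous, and it is injective because $\sum_{l>i}\tau_l<\tau_i$. Choose a Borel field of unit vectors $\theta(\chi)=(\theta_0(\chi),\theta_1(\chi))\in\CC^2$ orthogonal to $\hat q(\chi)$. Define $u$ by $\hat u=\theta$ and put $f=\iota u$. All vectors $(2-A)^nu$ are orthogonal to $q$. By \eqref{intertwine}, $\Phi(L)f=\iota\Phi(2-A)u$ for polynomials $\Phi$, and hence for bounded Borel functions.

It follows that the spectral measure of $f$ is the image $\nu$ of Haar measure under $\Lambda$. In particular $\nu\ll\mu$. By Fourier inversion, $(\Phi(L)f)(x)=\int\Phi(\lambda)\psi_\lambda(x)\,d\nu(\lambda)$, where $\psi_\lambda$ vanishes off $\Gamma$ and
\[
\psi_{\Lambda(\chi)}(g+\sigma e_0)=\frac{\theta_\sigma(\chi)\,\chi(g)}{h(g+\sigma e_0)},\qquad g\in\Gamma',\ \sigma=0,1 .
\]
Comparison with \eqref{point} shows that $Wf(\lambda)=\frac{d\nu}{d\mu}(\lambda)\,\psi_\lambda$ for $\nu$-almost every $\lambda$. So $\psi_\lambda\in\hil_\lambda$ on a set of positive $\mu$-measure. But
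\[
\sum_xb(o,x)|\psi_{\Lambda(\chi)}(x)|\ge\sum_{\sigma=0,1}|\theta_\sigma(\chi)|\sum_{g\in\Gamma'}h(g+\sigma e_0)=\infty .
\]
Thus $\psi_\lambda\notin\Eff$, and (iii) fails.
\end{proof}

\noindent\textbf{Remarks.} (a) The last argument uses only \eqref{D}. For this graph it therefore excludes every weak decomposition into elements of $\Eff$, with or without a Hilbert space structure on the fibers.

(b) Whatever the measure, the conclusion of (ii) holds for each graph with
\[
\sum_y\frac{b(x,y)}{\sqrt{b(x,y)+m(y)}}<\infty\qquad\text{for all }x\in V.
\]
Indeed, if $\|u\|\le1$ and $f=Gu$, then $Q(f)+\|f\|^2\le1$. This gives $|f(y)|\le m(y)^{-1/2}$ and $|f(y)-f(x)|\le b(x,y)^{-1/2}$. So $\|G\delta_y\|\le m(x)^{-1/2}+\max\{b(x,y),m(y)\}^{-1/2}$, and Lemma~\ref{criterion} applies.

\begin{proof}[Proof of Proposition~\ref{example}]
Here $m(V)=1$, $\deg\le4m$ and $\Eff=\ell^1(V,m)$. For $\varphi\in\Eff$ define $w=\partial\varphi$ by $w_n=(\varphi(n+1)-\varphi(n))/(n+1)$ for $n\ge1$, and put $w_0=0$. Then
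\[
\Ell\varphi(n)=\varphi(n)-\sum_y\varphi(y)m(y)+(n+1)w_{n-1}-nw_n .
\]
Applying $\partial$ gives $\partial\Ell\varphi=H\partial\varphi$, where $(Hw)_n=3w_n-w_{n+1}-w_{n-1}$.

The map $\partial:\ell^2(V,m)\to\ell^2(\N)$ is bounded, its kernel consists of the constants, and its range contains all finitely supported sequences. By polar decomposition, the part of $L$ orthogonal to the constants is unitarily equivalent to the free Jacobi matrix $H$. This matrix has purely absolutely continuous spectrum $[1,5]$, and $L1=0$.

Now let $\Ell\varphi=\lambda\varphi$. Then $Hw=\lambda w$, and the recursion implies $w_n^2-w_{n+1}w_{n-1}=w_1^2$ for all $n\ge1$. So among any three consecutive terms one has modulus at least $|w_1|/\sqrt2$. On the other hand, $\varphi\in\ell^1(V,m)$ gives $\sum_n|w_n|/(n+1)<\infty$. Hence $w_1=0$. The recursion then gives $w=0$, so $\varphi$ is constant.
\end{proof}

\appendix

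\section{Differentiation of measures}

Let $\mu$ be a Borel probability measure on $\R^d$, and write $B_r$ for the closed ball of radius $r$ about $\lambda$. We use two consequences of the Besicovitch differentiation theorem \cite[Theorem 2.12 and Corollary 2.14]{Mat}. First, $r^d/\mu(B_r)$ has a finite limit as $r\to0$, for almost every $\lambda$. Second, if $F$ is integrable with values in a separable Banach space, then
\begin{equation}\label{lebesgue}
\frac1{\mu(B_r)}\int_{B_r}\|F(t)-F(\lambda)\|\,d\mu(t)\longrightarrow0\qquad(r\to0)
\end{equation}
for almost every $\lambda$. (Apply the scalar theorem to $\|F-\xi\|$ for $\xi$ in a countable dense set.) Let $\Sp_\infty$ be the set of $\lambda$ with $\int|t-\lambda|^{-2}d\mu(t)=\infty$, that is, with $Z(\lambda,\eps)\to\infty$ as $\eps\to0$.

\begin{lemma}\label{diff}
\textup{(a)} If $d\le2$, then $\mu(\Sp_\infty)=1$.

\textup{(b)} For $F$ as above, $\int\|F(t)-F(\lambda)\|\,dp_{\lambda,\eps}(t)\to0$ as $\eps\to0$, for almost every $\lambda\in\Sp_\infty$.
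\end{lemma}

\begin{proof}
(a) For almost every $\lambda$ the quotient $\mu(B_r)/r^2$ is bounded away from zero as $r\to0$. Hence $\int|t-\lambda|^{-2}d\mu(t)=2\int_0^\infty\mu(B_r)r^{-3}\,dr=\infty$.

(b) Let $\lambda\in\Sp_\infty$ satisfy \eqref{lebesgue} and put $g=\|F-F(\lambda)\|$. Given $\eta>0$, choose $r_0>0$ with $\int_{B_r}g\,d\mu\le\eta\mu(B_r)$ for $r\le r_0$. By Tonelli's theorem,
\[
\int\frac{g(t)\,d\mu(t)}{|t-\lambda|^2+\eps^2}=\int_0^\infty\Big(\int_{B_r}g\,d\mu\Big)\frac{2r\,dr}{(r^2+\eps^2)^2}\le\eta Z(\lambda,\eps)+r_0^{-2}\int g\,d\mu .
\]
Divide by $Z(\lambda,\eps)$, and let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\end{document}
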